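\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dir}{dir}

\title{Convex noble polytopes in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex polytope is noble if its symmetry group is transitive on its vertices and on its facets. We give the complete set of convex noble 5-polytopes, which solves a problem proposed by Hill. Besides the joins of two congruent regular polygons there are exactly five. One of them, a self-dual polytope with 40 vertices whose coordinates involve the golden ratio, appears to be new. We also prove that the number of combinatorial types of convex noble $n$-polytopes is finite if and only if $n$ is 1, 3 or 7, and that in dimensions 4 and 6 all but finitely many types are products of congruent regular polygons or their duals. The proofs compare a polytope with its dual along the fixed subspaces of its symmetries, and use no computer search.
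\end{abstract}

\section{Introduction}

Schl\"afli found the regular convex polytopes of every dimension in the middle of the nineteenth century \cite{coxeter}. Their symmetry groups are transitive on flags. If transitivity is required only on vertices and on facets, we obtain the much larger class of \textit{noble} polytopes, a name due to Gr\"unbaum \cite{hollow}. The search for noble polyhedra was begun by Hess in 1875, continued by Br\"uckner, and recently finished by Hill \cite{hill}, who gives the history in detail. With self-intersections allowed, he found 146 of them outside two infinite sets. The convex ones had long been known to be the Platonic solids and the disphenoids.

In higher dimensions even the convex case is rich. Products and joins of congruent noble polytopes are noble, as are the wreath products of Joswig and Lutz \cite{wreath} with noble factors, and Edmonds \cite{edmonds} studied the noble simplices. Other relaxations of regularity are better understood. Blind and Blind \cite{blind} completed the list of semiregular polytopes, and Self \cite{self} recently showed that the 4-polytopes with regular 2-faces form three infinite families with finitely many exceptions. Those results start from the regularity of the faces, whereas the faces of a noble polytope can change shape continuously. We know of no earlier classification of convex noble $n$-polytopes for any $n>3$, and Hill closes his paper by proposing this problem for some such $n$ \cite[Section 5.3]{hill}.

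We first determine the dimensions in which infinite families occur, and find these families in the remaining dimensions up to 7.

\begin{theorem}\label{thm:families}
\begin{enumerate}
\item[(a)] There are finitely many combinatorial types of convex noble $n$-polytopes if and only if $n\in\{1,3,7\}$.
\item[(b)] For $n=4$ and $n=6$, every convex noble $n$-polytope with sufficiently many vertices is a product of $n/2$ congruent regular polygons or the dual of such a product.
\item[(c)] For any $n$ and $k$, every convex noble $n$-polytope with sufficiently many vertices, and with at most $k$ vertices on a facet, is the dual of a product of $n/2$ congruent regular polygons.
\end{enumerate}
\end{theorem}

We then solve Hill's problem for $n=5$. Throughout, $\tau=(1+\sqrt5)/2$.

\begin{theorem}\label{thm:five}
Up to similarity, the convex noble 5-polytopes are the polygonal disphenoids of Definition \ref{def:disphenoid} and exactly five others: the cube, the cross-polytope, the birectified simplex $\Delta$, its dual $\Delta^*$, and the convex hull $\Phi$ of the 40 cyclic shifts of the points $(\pm\tau,\pm1,0,0,\pm1)$.
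\end{theorem}

We have not found $\Phi$ in the literature. The other polytopes in the list are familiar. Section 3 develops the tools, and Sections 4 and 5 prove the two theorems in turn. We do not enumerate the finitely many exceptional types in dimensions 4, 6 and 7.

\section{Definitions}

\subsection{Polytopes and duality}

All polytopes below are convex. Let $P$ be an $n$-polytope in $V=\R^n$ whose vertices have their centroid at the origin. Its \textit{dual} is $P^*=\{y\mid\langle x,y\rangle\le1\text{ for all }x\in P\}$. The vertices of $P^*$ are normal vectors of the facets of $P$, and the two polytopes have the same symmetries.

Faces are assumed to be proper and nonempty. For a face $F$, let $\dir F$ be the linear subspace parallel to its affine hull. The \textit{conjugate face} is $F^\diamond=\{y\in P^*\mid\langle p,y\rangle=1\}$, where $p$ is any relative interior point of $F$. We have $\dim F+\dim F^\diamond=n-1$, and $\langle x,y\rangle=1$ for all $x\in F$ and $y\in F^\diamond$.

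For $z\ne0$, let $h(z)$ be the maximum of $\langle\cdot,z\rangle$ on $P$, and let $F(z)$ be the face on which it is attained. We write $h^*(z)$ and $F^*(z)$ for the same objects for $P^*$. The subspace fixed pointwise by a group $H$ is denoted by $V^H$.

\begin{definition}
A \textit{noble group} for $P$ is a group of isometries of $P$ that is transitive on its vertices and on its facets. The polytope is \textit{noble} if it has a noble group.
\end{definition}

\subsection{Properties}

A noble group $G$ for $P$ is also a noble group for $P^*$. The vertices of each polytope form an orbit that spans $V$, which gives the following.

\begin{lemma}\label{lem:span}
If $G$ is a noble group for $P$, then $V^G=0$, and no vertex of $P$ or $P^*$ lies in a proper $G$-invariant subspace.
\end{lemma}

A noble polygon is inscribed and equilateral, and hence regular. Every noble group for an $m$-gon contains the rotation through $2\pi/m$. Otherwise it would have order exactly $m$ and contain a reflection. It would then act freely on both vertices and edges, although every reflection preserves a vertex or an edge.

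The \textit{join} of polytopes lying in affinely independent subspaces is their convex hull. Each facet of a join is the join of a facet of one factor with all of the other factors. The \textit{sum} of polytopes centered at the origin in orthogonal subspaces is again their convex hull. It is dual to the product of their duals, and each of its facets is spanned by one facet from each summand.

\section{Methodology}

\subsection{Fixed subspaces}

The approach of \cite{hill} parametrizes the orbits of each point group and tests the parameters at which extra coplanarities appear. We avoid such a search by looking only at the faces that are preserved by a subgroup. The first assertion of the next lemma is standard, and arguments of this kind occur in the theory of perfect polytopes \cite{robertson,gevay}.

Let $H$ be a group of symmetries of $P$ with $W=V^H\neq0$. Put $U=W^\perp$, let $\pi$ be the orthogonal projection onto $W$, and put $Q=\pi P$. For a face $f$ of $Q$, the \textit{face over $f$} is $\hat f=P\cap\pi^{-1}f$.

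\begin{lemma}\label{lem:fixed}
We have $Q=P\cap W$, and the dual of $Q$ in $W$ is $\pi P^*$. For a face $f$ of $Q$, let $A(f)$ be spanned by the $U$-components of the vertices of $\hat f$. Define $B(f)$ in the same way from the face of $P^*$ over $f^\diamond$. Then:
\begin{enumerate}
\item[(i)] $\dir\hat f=\dir f\oplus A(f)$, and $f\subseteq f'$ implies $A(f)\subseteq A(f')$;
\item[(ii)] $A(f)$ and $B(f)$ are $H$-invariant, and are orthogonal complements in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\pi$ is the average of the elements of $H$. Hence $\pi P=P\cap W$, and likewise for $P^*$. For $y\in W$ we have $\langle x,y\rangle=\langle\pi x,y\rangle$, so the dual of $Q$ is $P^*\cap W$.

The face $\hat f$ is $H$-invariant and contains $\pi x$ whenever it contains $x$. This gives (i) and the invariance in (ii). The centroid of the vertices of $\hat f$ is fixed by $H$, so it lies in the relative interiors of both $\hat f$ and $f$. Therefore $\hat f^\diamond$ is the face of $P^*$ over $f^\diamond$, and $A(f)\perp B(f)$. Subtracting $\dim f+\dim f^\diamond=\dim W-1$ from $\dim\hat f+\dim\hat f^\diamond=n-1$ gives $\dim A(f)+\dim B(f)=\dim U$.
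\end{proof}

In particular, $P$ has a vertex in $W$ if $A(f)=0$, and $P^*$ has a vertex in $W$ if $A(f)=U$. When $W$ is a line, the lemma reads as follows.

\begin{corollary}\label{cor:line}
Suppose that $V^H=\R z$. Then $h(z)h^*(z)=|z|^2$, and the faces $F(z)$ and $F^*(z)$ are conjugate and meet $\R z$. Their direction spaces are $H$-invariant orthogonal complements in $z^\perp$.
\end{corollary}

We get more information when $H$ is normal in a noble group.

\begin{lemma}\label{lem:normal}
Let $H$ be a normal subgroup of a noble group $G$, with $0\neq W\ne V$. Then $G$ induces a noble group for $Q$, and every vertex of $P$ lies over a vertex of $Q$. The spaces $A(v)$, as $v$ runs over the vertices of $Q$, span $U$, and $0\ne A(f)\ne U$ for every face $f$. If $\dim W\ge2$, then $Q$ has a vertex $v$ and an edge $e$ with
\[0\subsetneq A(v)\subsetneq A(e)\subsetneq U.\]
\end{lemma}
\begin{proof}
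The subspace $W$ is $G$-invariant. The projections of the vertices of $P$ form one orbit, and they include the vertices of $Q$, so the two sets coincide. The same holds for $P^*$. Since the vertices of $P$ span $V$, the $A(v)$ span $U$. By Lemma \ref{lem:span}, neither $A(f)$ nor $B(f)$ is zero. Finally, if $A(v)=A(e)$ for all incident $v$ and $e$, then all the $A(v)$ are equal because the graph of $Q$ is connected. They would then equal $U$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:join}
Suppose that $n\ge2$ and that a noble group $G$ for $P$ preserves a line. Then $n=2d+1$, and $P$ is the join of two congruent $d$-polytopes $F_+$ and $F_-$. They are centered at opposite points of the line and are perpendicular to it. The subgroup $H$ fixing the line pointwise induces a noble group for each of them.
\end{theorem}
\begin{proof}
As $V^G=0$, the subgroup $H$ has index 2 and the other elements of $G$ act on $W=V^H$ as $-1$. The vertices of $P$ therefore project to two points $\pm c$, and $W=\R c$. Let $F_\pm$ be the faces over these points. They are exchanged by $G$, so they have the same dimension $d$.

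By Lemma \ref{lem:normal}, $A(c)+A(-c)=U$, so $2d\ge n-1$. Applying the same lemma to $P^*$ gives $2(n-1-d)\ge n-1$. Hence $U=A(c)\oplus A(-c)$, and $P$ is the join of $F_+$ and $F_-$.

The facets of $F_+$ correspond to the facets of $P$ containing $F_-$. No facet of $P$ contains both $F_+$ and $F_-$, so a symmetry in $G$ carrying one of these facets to another lies in $H$. Thus $H$ is transitive on the facets of $F_+$, as well as on its vertices. The same argument applies to $F_-$.
\end{proof}

\subsection{Large symmetry groups}\label{sec:large}

Here we fix $n$ and consider a sequence of noble $n$-polytopes $P$, with noble groups $G$, whose numbers of vertices tend to infinity. We suppress the index of the sequence. A quantity is \textit{large} if it tends to infinity. We pass to subsequences freely, so each positive integer quantity that arises may be assumed to be either large or bounded.

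We use three published results.
\begin{itemize}
\item (Jordan; see \cite[Theorem 14.12]{isaacs}.) A finite subgroup of $O(n)$ has a normal abelian subgroup whose index is bounded in terms of $n$.
\item (Evertse \cite{evertse}.) Let $a_1,\dots,a_s$ be nonzero complex numbers. The number of solutions of $a_1\zeta_1+\dots+a_s\zeta_s=1$ in roots of unity, with no vanishing subsum, is bounded in terms of $s$ alone.
\item (Armstrong \cite{armstrong}.) If a finite group $N$ acts on a simply connected finite polyhedron, then the orbit space has fundamental group $N/N_0$, where $N_0$ is generated by the elements that have a fixed point.
\end{itemize}

A finite abelian group $M\subset O(n)$ splits $V$ into invariant lines and planes. Let $k$ be a fixed common multiple of the orders of its images on those pieces where the image is bounded. We call $\{g^k\mid g\in M\}$ a \textit{bounded power} of $M$. It is a characteristic subgroup of index at most $k^n$, and it acts on each piece either trivially or with large image.

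Taking a bounded power of Jordan's subgroup, we obtain a normal abelian subgroup $N$ of bounded index in $G$ and an orthogonal decomposition
\[V=V^N\oplus E_1\oplus\dots\oplus E_r,\qquad r\ge1.\]
Here $N$ acts on the plane $E_j\cong\C$ through a character $\chi_j$ with large image. In particular, every $N$-invariant subspace of $(V^N)^\perp$ has even dimension.

\begin{lemma}\label{lem:kernel}
Let $r\geq 2$, and let $Q\subset\C^r$ be a sequence of $2r$-polytopes containing the origin in their interiors. Suppose that $Q$ is preserved by a large group $M$ of diagonal unitary matrices, with boundedly many orbits on vertices and on facets. Then one of the diagonal characters $\psi_1,\dots,\psi_r$ of $M$ has a large kernel.
\end{lemma}
\begin{proof}
Suppose that all the kernels are bounded. Let $x$ be a vertex of $Q$ and $y$ a vertex of $Q^*$. The condition that $gx$ lies on the facet with normal $y$ has the form
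\[\sum_j\bigl(a_j\psi_j(g)+\overline{a_j}\,\overline{\psi_j(g)}\bigr)=1,\]
where the $a_j$ depend only on $x$ and $y$. For each solution $g$, choose a minimal subsum equal to 1. Its coefficients are nonzero and it has no vanishing subsum. By Evertse's theorem, the solutions lie in boundedly many cosets of the kernels. Thus each facet has boundedly many vertices, and $M$ has boundedly many orbits on the flags of $Q$.

The second barycentric subdivision of $\partial Q$ now induces a triangulation of $\partial Q/M$ of bounded size. So only finitely many groups occur as $\pi_1(\partial Q/M)$. On the other hand, $\partial Q$ is a sphere of dimension at least 3, and every element with a fixed point on it lies in one of the kernels. The product of the kernels is bounded, so $\pi_1(\partial Q/M)$ is large by Armstrong's theorem. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:plane}
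Suppose that $V^N=0$. After renumbering the planes, a bounded power $K$ of $\ker\chi_1$ has $V^K=E_1$ and acts with large image on every other $E_j$. Any two of the planes $gE_1$, for $g\in G$, are equal or orthogonal.
\end{lemma}
\begin{proof}
Let $J_j$ be the set of indices $l$ for which $\chi_l(\ker\chi_j)$ is bounded, and number the planes so that $J_1$ has minimum size. A bounded power $K$ of $\ker\chi_1$ has $V^K=\bigoplus_{l\in J_1}E_l$, and it acts with large image on the remaining planes. If $j\in J_1$, then $K\subseteq\ker\chi_j$. Hence $J_j\subseteq J_1$, and so $J_j=J_1$.

The group induced by $N$ on $V^K$ is therefore large, while all of its diagonal characters have bounded kernels. By Lemma \ref{lem:fixed}, it has boundedly many orbits on the vertices and facets of $P\cap V^K$. Lemma \ref{lem:kernel} forces $|J_1|=1$. It follows that $E_1$ is an isotypic component of the real representation of $N$, and $G$ permutes these components.
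\end{proof}

\section{Infinite families}

\subsection{Existing examples}

Let $P$ be a noble $d$-polytope and $k\ge1$. The product of $k$ copies of $P$ is a noble polytope of dimension $kd$. Placing copies of $P\times\{1\}$ in $k$ orthogonal copies of $\R^{d+1}$ gives a noble join of dimension $k(d+1)-1$. In both cases the symmetries of the individual factors, together with permutations of the factors, form a noble group.

\begin{lemma}\label{lem:infinite}
If $n\notin\{1,3,7\}$, there are noble $n$-polytopes with arbitrarily many vertices.
\end{lemma}
\begin{proof}
Products of regular polygons cover every even dimension. If $n+1=kq$ with $q\ge3$ odd, we join $k$ copies of such a product of dimension $q-1$. In particular the claim holds for $n=5$, and products of three factors give it for $n=15$. If $n+1=16k$, we join $k$ copies of a 15-dimensional example. Only $n+1\in\{2,4,8\}$ remains.
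\end{proof}

\subsection{Completeness of the families}

Bounding the number of vertices is the same as bounding the number of combinatorial types. For each remaining assertion of Theorem \ref{thm:families}, we may therefore suppose that there is a sequence of counterexamples as in Section \ref{sec:large}. We keep the notation of that section.

\begin{lemma}\label{lem:sum}
Suppose that $V^N=0$, and let $E_1$ be as in Lemma \ref{lem:plane}. If $P$ has a vertex in $E_1$, then $P$ is a sum of $n/2$ congruent regular polygons.
\end{lemma}
\begin{proof}
All vertices lie in the orthogonal planes $gE_1$, so $P$ is a sum of congruent inscribed polygons. A facet is spanned by one edge of each polygon. Since $G$ permutes the planes, the total length of these edges is the same for all facets. Varying one edge at a time shows that each polygon is equilateral, and hence regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}(c)]
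Every face has boundedly many vertices. If $V^N\neq0$, then Lemma \ref{lem:normal} gives $A(v)\ne0$, so the face over $v$ contains a large $N$-orbit of vertices. Hence $V^N=0$. Now apply Lemma \ref{lem:fixed} to the group $K$ of Lemma \ref{lem:plane}. For the same reason, $A(v)=0$ at each vertex $v$ of the polygon $P\cap E_1$, and Lemma \ref{lem:sum} applies.
\end{proof}

\begin{lemma}\label{lem:small}
If $n\le7$, then $\dim V^N\le1$.
\end{lemma}
\begin{proof}
Otherwise $U=(V^N)^\perp$ has dimension 2 or 4. Its invariant subspaces have even dimension, so it cannot contain the chain given by Lemma \ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}(a)]
The case $n=1$ is trivial. For $n=3$ or $7$, the space $V^N$ has odd dimension, so it is a $G$-invariant line. By Theorem \ref{thm:join}, $P$ is a join of two segments when $n=3$, and a join of two noble 3-polytopes when $n=7$. This bounds the number of vertices first for $n=3$ and then for $n=7$. Lemma \ref{lem:infinite} gives the converse.
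\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}(b)]
Here $V^N=0$ by Lemma \ref{lem:small}. We apply Lemma \ref{lem:fixed} to $K$, so that $Q=P\cap E_1$ is a polygon and every $A(f)$ has even dimension. If some $A(f)$ is $0$ or $U$, then Lemma \ref{lem:sum} applies to $P$ or to $P^*$. This settles $n=4$.

For $n=6$, it remains to exclude the possibility that every $A(f)$ is a plane. In that case Lemma \ref{lem:fixed}(i) shows that $A(f)$ is constant around $Q$. It is therefore $N$-invariant, and we may take $E_2=A(f)$ and $E_3=B(f)$. So $P$ has a vertex in $E_1\oplus E_2$, and $P^*$ has a vertex in $E_1\oplus E_3$.

If $G$ preserved $E_1$, then $K$ would be normal in $G$, and the constancy of $A(f)$ would contradict Lemma \ref{lem:normal}. Thus $N$ has a second isotypic component of dimension 2, and its isotypic components are $E_1,E_2,E_3$. By Lemma \ref{lem:span}, $G$ preserves neither $E_1\oplus E_2$ nor $E_1\oplus E_3$. So it is transitive on the three planes, and some element permutes them cyclically. Two consequences follow. Every vertex of $P$ or $P^*$ has a zero coordinate in $V=\C^3$, and each $\ker\chi_j$ acts with large image on both of the other planes.

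Scale $P$ so that the coordinates of a vertex have moduli $1,b,0$ in some order, where $b\le 1$ and $b$ tends to a limit $\beta$. The kernels rotate two coordinates independently by finer and finer steps. After renumbering, there are therefore vertices $x^1,x^2,x^3$ tending to
\[(1,\beta,0),\qquad(0,1,\beta),\qquad(\beta,0,1).\]
The point $w=(1,1,1)/(1+b)$ lies in $P^*$, and $\langle x^1+x^2+x^3,w\rangle\to3$. Some vertex $y$ of $P^*$ gives at least as great a value, so $\langle x^i,y\rangle\to1$ for each $i$.

The polytope $P$ contains a regular polygon of circumradius 1 in each $E_j$, so $y$ is bounded and may be assumed to converge. Its limit satisfies $\operatorname{Re}y_j+\beta\operatorname{Re}y_{j+1}=1$ for all $j$ modulo 3. This system has determinant $1+\beta^3\neq0$, so $\operatorname{Re}y_j=1/(1+\beta)$ for all $j$. But one coordinate of $y$ is zero, a contradiction.
\end{proof}

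\section{Enumeration in dimension five}

\subsection{The polytopes}

\begin{definition}\label{def:disphenoid}
Let $m\ge3$, $\zeta=e^{2\pi i/m}$ and $\eta>0$, and let $a,b$ be a basis of $\C^2$ with $|a|=|b|$. The corresponding \textit{$m$-gonal disphenoid} is the convex hull of the points $(\zeta^ja,\eta)$ and $(\zeta^jb,-\eta)$ in $\C^2\times\R$.
\end{definition}

This is a join of two regular $m$-gons, and for $m=3$ it is a simplex. The antilinear map of $\C^2$ exchanging $a$ and $b$ is an isometry. Combined with the reversal of the last coordinate, it exchanges the two polygons. Together with multiplication by $\zeta$, it generates a noble group.

The \textit{birectified simplex} is $\Delta=\{x\in\R^6\mid\sum x_i=0,\ |x_i|\le1\}$. Its vertices are the 20 permutations of $(1,1,1,-1,-1,-1)$, it has 12 facets, and $\pm S_6$ is a noble group for it.

To describe $\Phi$, we index the coordinates of $\R^5$ by $\Z/5$ and put $c_j=\cos(2\pi j/5)$. Thus $2c_1=1/\tau$ and $2c_2=-\tau$. The cyclic shift decomposes $\R^5$ as $\R\one\oplus L_1\oplus L_2$, where $\one=(1,1,1,1,1)$ and $L_k$ consists of the vectors $x_j=\beta\cos(2\pi kj/5+\varphi)$. The permutation $\sigma:j\mapsto2j$ exchanges $L_1$ and $L_2$. Every vector in $\R\one+L_1$ satisfies
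\begin{equation}\label{eq:pentagon}
x_j-x_{j+3}=\tau(x_{j+1}-x_{j+2}).
\end{equation}
A nonzero nonnegative vector in $\R\one+L_1$ has at most two zero coordinates. If it has two, it is a multiple of a cyclic shift of $(\tau,1,0,0,1)$.

\begin{theorem}\label{thm:golden}
The polytope $\Phi$ is noble and is similar to its dual. It is given by the inequalities
\[\tau|x_j|+|x_{j+2}|+|x_{j+3}|\le\tau^2\qquad(j\in\Z/5).\]
\end{theorem}
\begin{proof}
Let $R$ be the polytope defined by these inequalities. It is invariant under sign changes and cyclic shifts. Let $x$ be a nonnegative vertex of $R$, and put $\ell_j=\tau x_j+x_{j+2}+x_{j+3}$. Each coordinate of $x$ must occur in a tight inequality, since otherwise it could be moved in both directions.

The map $x\mapsto\ell$ has eigenvalues $\tau+2$, $0$ and $\sqrt5$ on $\R\one$, $L_1$ and $L_2$, so $\ell\in\R\one+L_2$. If $\ell$ is not constant, its maximum is attained at one index or at two indices differing by 2. The inequalities with these indices involve at most four coordinates. Hence $\ell=\tau^2\one$, which means that $x$ lies in the plane $\frac{\tau^2}{\tau+2}\one+L_1$.

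The nonnegative points of this plane lie in $R$. They form a pentagon whose vertices are the cyclic shifts of $(\tau,1,0,0,1)$, and $x$ must be one of these. Thus $R=\Phi$. Sign changes and cyclic shifts are transitive on the 40 given points and on the 40 linear inequalities, so $\Phi$ is noble. The vertices of $\Phi^*$ are the signed cyclic shifts of $\tau^{-2}(\tau,0,1,1,0)$, so $\Phi^*=\tau^{-2}\sigma\Phi$.
\end{proof}

\subsection{Reducible groups}

\begin{theorem}\label{thm:reducible}
A 5-polytope with a reducible noble group $G$ is a polygonal disphenoid.
\end{theorem}
\begin{proof}
Suppose first that $G$ preserves a line, and use the notation of Theorem \ref{thm:join}. Then $F_\pm$ are congruent regular $m$-gons with direction planes $A_\pm$. The orthogonal projection $A_+\to A_-$ commutes with $H$, which contains a rotation of order $m$ on $A_+$. So this projection is zero or a similarity, and we can choose quarter turns of $A_+$ and $A_-$ that it intertwines. Together they define an orthogonal complex structure on $A_+\oplus A_-$ for which both planes are complex lines. This puts $P$ in the form of Definition \ref{def:disphenoid}.

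Otherwise $V=W\oplus U$, where $W$ and $U$ are irreducible of dimensions 2 and 3. Let $H$ be the kernel of the action on $W$, so that $G/H$ is cyclic or dihedral. A cyclic or dihedral subgroup of $SO(3)\cong O(3)/\{\pm1\}$ preserves a line, so $H$ does not act on $U$ by scalars. In particular $U^H\ne U$. Since $U^H$ is $G$-invariant, it is zero, and $V^H=W$.

By Lemma \ref{lem:normal}, $Q$ is a regular $m$-gon and each $A(v)$ is a line. By Clifford's theorem \cite[Theorem 6.5]{isaacs}, the isotypic components of $H$ in $U$ are three orthogonal lines $\R e_0,\R e_1,\R e_2$. These are the only $H$-invariant lines in $U$. Let $g\in G$ rotate $Q$ by one step, and let $v_j=g^jv_0$ be the vertices of $Q$. The lines $A(v_j)$ span $U$, so $g$ permutes the three lines cyclically. Hence $3\mid m$, and after relabeling, the vertices of $P$ are $v_j\pm\lambda e_j$ for some $\lambda>0$. Here the $e_j$ are unit vectors indexed modulo 3.

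The face $F(e_0+e_1+e_2)$ contains every $v_j+\lambda e_j$. If $m>3$, its direction space contains the vectors $v_j-v_{j+3}$, which span $W$. It then also contains $e_0-e_1$ and $e_1-e_2$. So this face is a facet with normal in $U$, contrary to Lemma \ref{lem:span}.

Thus $m=3$ and $P$ is a simplex. The isometry that increases every index by one and the isometry that negates $U$ generate a noble group for it. This group preserves $\R(e_0+e_1+e_2)$, so the first case applies.
\end{proof}

\subsection{Irreducible groups}

From now on $G$ is the full symmetry group of a noble 5-polytope $P$, and $G$ is irreducible. We use the following result of Mecchia and Zimmermann \cite[Corollary 2]{mz}; see also Brauer \cite{brauer}. A finite irreducible subgroup of $SO(5)$ is conjugate to a group of signed permutation matrices, or is isomorphic to $A_5$, $S_5$, $A_6$ or $S_6$.

Let $I=PSL_2(5)$ act on $\{\infty,0,1,2,3,4\}$. It is generated by $j\mapsto j+1$ and $j\mapsto-1/j$.

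\begin{lemma}\label{lem:groups}
In suitable coordinates, one of the following holds.
\begin{enumerate}
\item[(M)] $G$ consists of signed permutation matrices. It contains the cyclic shift and all changes of an even number of signs.
\item[(I)] $V$ is the hyperplane $\sum x_i=0$ in $\R^6$ and $I\subseteq G\subseteq\pm S_6$. The commutator subgroup of $G$ is $I$ or $A_6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the quoted result to $G^+=\{\det(g)g\mid g\in G\}$. Suppose that $G$ consists of signed permutation matrices. It is transitive on the axes, so it contains an element of order 5, which we may take to be the cyclic shift. The module $\mathbb F_2[\Z/5]$ is a sum of irreducible modules of dimensions 1 and 4. Hence the diagonal subgroup of $G$ either contains all even sign changes, which gives (M), or lies in $\{\pm1\}$.

In the latter case $G^+$ is isomorphic to a transitive subgroup of $S_5$. An irreducible real representation of odd degree is absolutely irreducible, so $|G^+|>25$. Thus $G^+\cong A_5$ or $S_5$.

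It remains to treat the four listed groups. Up to a sign character, each of their irreducible representations of degree 5 is the nontrivial summand of a permutation representation on six points \cite{atlas}. This gives (I).
\end{proof}

Case (M) leads to polytopes that are determined by their nonnegative parts, as in Fulkerson's theory of anti-blocking polyhedra \cite{fulkerson}.

\begin{theorem}\label{thm:monomial}
In case (M), $P$ is similar to the cube, the cross-polytope or $\Phi$.
\end{theorem}
\begin{proof}
Let the vertices of $P$ and $P^*$ have $k$ and $k^*$ nonzero coordinates, respectively. Apply Corollary \ref{cor:line} to the even sign changes that fix $e_0$. This group acts on $e_1,\dots,e_4$ by distinct nontrivial characters, so $\dir F(e_0)$ and $\dir F^*(e_0)$ are spanned by complementary subsets of these vectors. Hence $k+k^*\le6$. In particular, the vertices of one of the two polytopes have a zero coordinate. That polytope, and therefore also its dual, is invariant under all sign changes.

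It follows that the vertices of $F(\one)$ are exactly the nonnegative vertices of $P$, and similarly for $P^*$. Apply Corollary \ref{cor:line} to the cyclic shift. If $F(\one)$ or $F^*(\one)$ is a point, then $P$ or $P^*$ is a cube. Otherwise, after applying $\sigma$ if necessary, we have $\dir F(\one)=L_1$ and $\dir F^*(\one)=L_2$. Then $k,k^*\ge3$, and so $k=k^*=3$. The nonnegative vertices of $P$ are therefore a fixed multiple of the cyclic shifts of $(\tau,1,0,0,1)$.
\end{proof}

In case (I), we write a vector as $(x_\infty;x_0,\dots,x_4)$ and identify it with its orthogonal projection to $V$. Thus $|e_i|^2=5/6$, and $e_\infty^\perp=L_1\oplus L_2$. The permutation $\sigma$ fixes $\infty$ and extends $I$ to $PGL_2(5)$. Put $M^k_\infty=\R e_\infty+L_k$. This space is preserved by the stabilizer of $\infty$ in $I$, so we may define $M^k_i$ to be its image under any element of $I$ taking $\infty$ to $i$. Finally, let
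\[x(s)=(s;1,c_1,c_2,c_2,c_1).\]
The vectors of $M_\infty^1$ with $x_1=x_4$ or $x_2=x_3$ are the multiples of the $x(s)$ and of $e_\infty$.

\begin{lemma}\label{lem:meet}
We have $M_\infty^1\cap M_0^1\subseteq\R\,x(1)$ and $M_\infty^1\cap M_0^2\subseteq\R\,x(-3/2)$.
\end{lemma}
\begin{proof}
On $M_\infty^1$ we have $x_1-x_4=\tau(x_2-x_3)$. The vectors of $M_0^1$ satisfy \eqref{eq:pentagon} in the cyclic order $\infty,1,3,2,4$, and those of $M_0^2$ satisfy it in the order $\infty,3,4,1,2$. In particular,
\begin{align*}
x_1-x_4&=\tau(x_3-x_2),&x_\infty-x_2&=\tau(x_1-x_3)&&\text{on }M_0^1,\\
x_3-x_2&=\tau(x_4-x_1),&x_\infty-x_1&=\tau(x_3-x_4)&&\text{on }M_0^2.
\end{align*}
In each intersection the first equation forces $x_1=x_4$ and $x_2=x_3$. The second then excludes $e_\infty$ and determines $s$.
\end{proof}

\begin{theorem}\label{thm:icosahedral}
In case (I), $P$ is similar to the regular simplex, $\Delta$ or $\Delta^*$.
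\end{theorem}
\begin{proof}
The stabilizer of $\infty$ in $I$ has fixed space $\R e_\infty$ and acts irreducibly on $L_1$ and on $L_2$. By Corollary \ref{cor:line}, each of the faces $F(\pm e_\infty)$ has dimension 0, 2 or 4. If one of them has dimension 0 or 4, then $P$ or $P^*$ has a vertex on $\R e_\infty$. The orbit of this vertex has 6 or 12 points, and its convex hull is a regular simplex or a multiple of $\Delta^*$.

We now assume that both faces are polygons and derive a contradiction. Each vertex of $F(\pm e_i)$ then lies in $M_i^1$ or $M_i^2$ and is not a multiple of $e_i$. The stabilizer of $e_\infty$ in $G$ preserves $L_1$ and $L_2$, so $G$ contains neither $A_6$ nor $\sigma$. It therefore lies in the normalizer $\pm PGL_2(5)$ of $I$, and it is one of
\[I,\qquad\pm I,\qquad I'=\langle I,-\sigma\rangle.\]
Our assumptions are unchanged if $P$ is replaced by $\sigma P$ or by $P^*$.

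\medskip
\textit{Step 1: $G\ne I$.} Suppose that $G=I$. A vertex $x$ of $F(e_\infty)$ also lies in $F(-e_j)$ for some $j\ne\infty$. We may assume that $x\in M_\infty^1$ and $j=0$. Since $x_\infty\ne x_0$, Lemma \ref{lem:meet} shows that $x$ is a multiple of
\[x(-3/2)=\tfrac14(-5;5,\sqrt5,-\sqrt5,-\sqrt5,\sqrt5).\]
This vector is negated by the element $\rho:j\mapsto2/j$ of $PGL_2(5)$. Then $-\rho$ normalizes $I$ and fixes $x$. It is thus a symmetry of $P$ outside $I$, a contradiction.

Hence $G$ carries $e_\infty$ to $-e_\infty$. At every vertex of $F(e_\infty)$, the coordinate $x_\infty$ therefore has the greatest absolute value among all the coordinates.

\medskip
\textit{Step 2: the form of the vertices.} Apply Lemma \ref{lem:fixed} to the subgroup of $I$ generated by $(1\,4)(2\,3)$ and $(\infty\,0)(1\,4)$. Its fixed space $W$ is a plane. It acts by distinct characters on the vectors $e_\infty-e_0$, $e_1-e_4$ and $e_2-e_3$, which span $U$. So if $v$ is a vertex of $Q$ with $A(v)\ne U$, then the vertices of $P$ over $v$ have two equal coordinates, and hence so do all vertices of $P$. The same holds for $P^*$ if $B(v)\ne U$. At least one of these cases occurs, and by duality we may assume the first.

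We may also assume that $\dir F(e_\infty)=L_1$. Let $x$ be a vertex of this face. If $x_\infty=x_j$ with $j\ne\infty$, then $x\in F(e_j)\subset M_j^1$. Translating $j$ to $0$ and using Lemma \ref{lem:meet}, we obtain a multiple of $x(1)$. Otherwise two of the other coordinates are equal, and we translate their indices to $\pm1$ or $\pm2$. In both cases $F(e_\infty)$ has a vertex that is a multiple of some $x(s)$.

In $V$, the coordinates of $x(s)$ are $5s/6$ and $c_j-s/6$. The first has the greatest absolute value only when $s\ge3\tau/4$ or $s\le-3/2$. In particular,
\begin{equation}\label{eq:range}
s>1\quad\text{or}\quad s\le-3/2.
\end{equation}
Thus every vertex of $P$ has a coordinate that differs from all the others, and so none lies in $W$. Hence $A(v)\neq0$, and the vertices of $P^*$ also have two equal coordinates. Since $\dir F^*(e_\infty)=L_2$, the same argument shows that $F^*(e_\infty)$ has a vertex that is a multiple of $\sigma x(s')$, where $s'$ satisfies \eqref{eq:range}.

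\medskip
\textit{Step 3: the signs of $s$ and $s'$.} The ten triples $\{\infty,j+2,j+3\}$ and $\{j,j+2,j+3\}$ form an orbit $\mathcal T$ of $I$, and $\sigma$ carries them to their complements. For $T\in\mathcal T$, let $z_T$ have coordinates $1$ on $T$ and $-1$ elsewhere. Then
\begin{equation}\label{eq:values}
\langle z_T,x(s)\rangle=
\begin{cases}s-2\tau c_j&\text{if }T=\{\infty,j+2,j+3\},\\
-s-2c_j/\tau&\text{if }T=\{j,j+2,j+3\}.\end{cases}
\end{equation}
For $a\in T$, let $a'$ be the unique point outside $T$ that completes $T\setminus\{a\}$ to a triple in $\mathcal T$.

The stabilizer of $T$ in $I$ is isomorphic to $S_3$ and has fixed space $\R z_T$. On $z_T^\perp$ it acts as two copies of its 2-dimensional representation, and these copies are matched by $a\mapsto a'$. By Step 2, no vertex of $P$ or $P^*$ is a multiple of $z_T$. So the faces $F(\pm z_T)$ are polygons by Corollary \ref{cor:line}. A vector whose components in the two copies are independent generates all of $z_T^\perp$ under the stabilizer. We conclude that at each vertex $x$ of $F(\pm z_T)$,
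\begin{equation}\label{eq:dependent}
(x_a)_{a\in T}\ \text{ and }\ (x_{a'})_{a\in T}\ \text{ are linearly dependent modulo constants.}
\end{equation}

If $G=I'$, the orbit of $z_T$ consists of the ten vectors $z_T$. Then \eqref{eq:dependent} holds for $x(s)$ both where \eqref{eq:values} is greatest and where it is least. If $G=\pm I$, the orbit consists of the twenty vectors $\pm z_T$. For either group, \eqref{eq:dependent} holds where \eqref{eq:values} has the greatest absolute value.

If $s>1$, the greatest absolute value is $s+\tau^2$. It is attained at the triple $(\infty,0,1)$, whose partners are $(3,2,4)$. The vectors $(s,1,c_1)$ and $(c_2,c_2,c_1)$ satisfy \eqref{eq:dependent} only when $s=1$. Hence $s=-p$ with $p\ge3/2$, and in the same way $s'=-p'$ with $p'\ge3/2$.

\medskip
\textit{Step 4: the contradiction.} Scale $P$ so that the two vertices found above are
\[x=-x(-p)\in F(e_\infty),\qquad y=-\mu\,\sigma x(-p')\in F^*(e_\infty),\qquad\mu>0.\]
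The equation $h(e_\infty)h^*(e_\infty)=5/6$ gives $\mu=6/(5pp')$. For $s=-p$, the least value in \eqref{eq:values} is $-p-2\tau$, attained at $\{\infty,2,3\}$. The greatest value is $p+1$, attained at $\{2,4,0\}$. Let $z=z_{\{\infty,2,3\}}$. For both groups we have $x\in F(z)$ and $h(z)=p+2\tau$. Corollary \ref{cor:line} requires that $h(z)h^*(z)=6$.

Suppose that $G=I'$. Then \eqref{eq:dependent} holds at the triple $(2,4,0)$, whose partners are $(\infty,3,1)$. The vectors $(c_2,c_1,1)$ and $(-p,c_2,c_1)$ are dependent modulo constants only when $p=\tau^2$. In the same way $p'=\tau^2$. Since $\sigma$ carries each $z_T$ to the negative of another, $h^*(z)=\mu(p'+1)$. Therefore
\[h(z)h^*(z)=\frac{6(\tau^2+2\tau)(\tau^2+1)}{5\tau^4}=\frac6\tau\ne6.\]

Suppose finally that $G=\pm I$. Then $h^*(z)=\mu(p'+2\tau)$, so
\begin{equation}\label{eq:first}
(p+2\tau)(p'+2\tau)=5pp'.
\end{equation}
The image of $-y$ under $j\mapsto-1/j$ is the vertex $y'=\mu(1;-p',c_2,c_1,c_1,c_2)$. It satisfies $\langle z,y'\rangle=\mu(p'+2\tau)$, so it lies in $F^*(z)$. By Corollary \ref{cor:line}, $\langle x,y'\rangle=1$. Taking the inner product after projection to $V$, this reads
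\begin{equation}\label{eq:second}
p+p'+1+\tfrac16pp'=\tfrac56pp'.
\end{equation}
Eliminating $pp'$ from \eqref{eq:first} and \eqref{eq:second} gives $(6-2\tau)(p+p')=4\tau^2-6$. Thus $p+p'=\tau$, which contradicts $p,p'\ge3/2$.
\end{proof}

\subsection{Results}

Theorems \ref{thm:reducible}, \ref{thm:monomial} and \ref{thm:icosahedral} cover every symmetry group, and the regular simplex is a triangular disphenoid. Conversely, all the polytopes listed in Theorem \ref{thm:five} are noble, and the counts in Table \ref{table:five} distinguish them. This proves Theorem \ref{thm:five}.

\begin{table}[h]
\caption{The convex noble 5-polytopes.}\label{table:five}
\centering
\begin{tabular}{|l|c|c|c|l|}
\hline
Polytope&Vertices&Facets&Vertices of a facet&Dual\\ \hline
$m$-gonal disphenoid&$2m$&$2m$&$m+2$&$m$-gonal disphenoid\\
Cube&32&10&16&Cross-polytope\\
Cross-polytope&10&32&5&Cube\\
$\Delta$&20&12&10&$\Delta^*$\\
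$\Delta^*$&12&20&6&$\Delta$\\
$\Phi$&40&40&12&$\Phi$\\ \hline
\end{tabular}
\end{table}

For each $m$, the $m$-gonal disphenoids are all affinely equivalent. Up to similarity they depend on three real parameters, given by $\eta/|a|$ and the Hermitian product of $a/|a|$ with $b/|b|$.

\subsection{Generalizations}

We end with three directions that the present results leave open.

\begin{itemize}
\item \textit{Dimensions four and six.} Theorem \ref{thm:families} leaves finitely many exceptional types. Our method does not list them. A finite group can act freely on a sphere of odd dimension, and Lemma \ref{lem:fixed} then has nothing to work with. A search of the kind carried out in \cite{hill} may be needed.
\item \textit{Dimension seven.} This is the only dimension above three in which the entire list of types is finite. Every rotation of $\R^7$ has an axis, so the method of Section 5 applies, although there are many more groups to consider.
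\item \textit{Infinite families in higher dimensions.} Products, sums and joins are not the only operations that preserve nobility. Let $Q$ be a noble $d$-polytope with gauge function $\|\cdot\|$. Replacing $|x_j|$ by $\|x_j\|$, for $x_j\in\R^d$, in Theorem \ref{thm:golden} gives a noble $5d$-polytope. Indeed, its vertices arise from the nonnegative vertices of $\Phi$ by multiplying each coordinate by a vertex of $Q$, and its facets have the dual description. It would be interesting to know whether every infinite family in a fixed dimension comes from substituting regular polygons into finitely many patterns of this general kind.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{armstrong} M. A. Armstrong, The fundamental group of the orbit space of a discontinuous group, \textit{Proc. Cambridge Philos. Soc.} 64 (1968), 299--301.
\bibitem{blind} G. Blind and R. Blind, The semiregular polytopes, \textit{Comment. Math. Helv.} 66 (1991), 150--154.
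\bibitem{brauer} R. Brauer, \"Uber endliche lineare Gruppen von Primzahlgrad, \textit{Math. Ann.} 169 (1967), 73--96.
\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \textit{Atlas of Finite Groups}, Oxford University Press, 1985.
\bibitem{coxeter} H. S. M. Coxeter, \textit{Regular Polytopes}, 3rd ed., Dover, 1973.
\bibitem{edmonds} A. L. Edmonds, The geometry of an equifacetal simplex, \textit{Mathematika} 52 (2005), 31--45.
\bibitem{evertse} J.-H. Evertse, The number of solutions of linear equations in roots of unity, \textit{Acta Arith.} 89 (1999), 45--51.
\bibitem{fulkerson} D. R. Fulkerson, Anti-blocking polyhedra, \textit{J. Combin. Theory Ser. B} 12 (1972), 50--71.
\bibitem{gevay} G. G\'evay, On perfect 4-polytopes, \textit{Beitr\"age Algebra Geom.} 43 (2002), 243--259.
\bibitem{hollow} B. Gr\"unbaum, Polyhedra with hollow faces, in \textit{Polytopes: Abstract, Convex and Computational}, Kluwer, 1994, 43--70.
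\bibitem{hill} C. Hill, The complete set of noble polyhedra, arXiv:2607.28711 (2026).
\bibitem{isaacs} I. M. Isaacs, \textit{Character Theory of Finite Groups}, Academic Press, 1976.
\bibitem{wreath} M. Joswig and F. H. Lutz, One-point suspensions and wreath products of polytopes and spheres, \textit{J. Combin. Theory Ser. A} 110 (2005), 193--216.
\bibitem{mz} M. Mecchia and B. Zimmermann, On finite groups acting on homology 4-spheres and finite subgroups of SO(5), \textit{Topology Appl.} 158 (2011), 741--747; arXiv:1001.3976.
\bibitem{robertson} S. A. Robertson, \textit{Polytopes and Symmetry}, Cambridge University Press, 1984.
\bibitem{self} M. Self, Convex polytopes with regular 2-faces: infinite families and finitely many exceptions, arXiv:2612.03237 (2026).
\end{thebibliography}

\end{document}
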